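# Exact high-density equation of state in the density-induced BEC-BCS crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dense end of the density-induced crossover from a Bose-Einstein condensate (BEC) to Bardeen-Cooper-Schrieffer (BCS) pairing without a mean-field approximation. We use the separable attraction whose phase shift contains only the scattering length $a$ and the effective range $r$. We prove that the many-body energy per particle is bounded from below, so that the gas cannot collapse to infinite density. We then obtain the exact ground-state energy through relative order $(k_{\rm F}r)^{-2}$, with a controlled remainder. The correlation energy per particle, which Hartree-Fock-Bogoliubov theory misses, tends to $-[16/3-32\ln2\,(2-\ln2)/\pi^2]/(mr^2)$ independently of $a$. The expansion fixes how the density-averaged sound velocity approaches its ideal-gas value. We also show that the occupation above the Fermi surface decreases only as a power of $k_{\rm F}r$, while the mean-field gap, whose asymptotic form we derive, is exponentially small.

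## I. Introduction

A gas of attracting fermions can evolve continuously from a condensate of molecules to a BCS superfluid [1,2]. In solids and nuclear matter the interaction is essentially fixed, and this evolution is driven by the Fermi momentum $k_{\rm F}$. The dense end of the crossover is therefore the regime $k_{\rm F}r\gg1$, where a contact interaction no longer applies.

Schwenk and Pethick [3] studied this regime by summing particle-particle ladders in an effective field theory. They argued that the energy approaches the ideal-gas value with a negative relative correction of order $1/(k_{\rm F}r)$. Schonenberg and Conduit [4] used local potentials and found instead an instability at $k_{\rm F}r\simeq1.9$. Finite-range pairing fluctuations have been treated at the Gaussian level in Refs. [5,6].

The work closest to ours is that of Tajima and Liang [7]. They isolated the effective range with a separable potential that generates no higher term in the phase shift, and solved the Hartree-Fock-Bogoliubov (HFB) equations numerically. They found a strongly suppressed order parameter, no collapse, and a sound velocity that returns toward the ideal-gas value. However, the HFB energy is only a variational upper bound. It cannot exclude collapse into a correlated or nonuniform state, and it does not determine the correlation energy.

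Controlled results exist for other Fermi systems. They include the Huang-Yang formula for the dilute repulsive gas [8], an upper bound on the correlation energy of a dense gas [9], and the Gell-Mann–Brueckner formula for jellium [10]. Stability of the zero-range gas has also been established [11]. These works concern local or zero-range interactions. The present interaction is attractive and nonlocal, and its largest matrix element in Fermi units grows in proportion to $k_{\rm F}r$.

In this paper, we treat the full Hamiltonian of Ref. [7]. We prove its stability and derive upper and lower bounds on the energy that agree through second order in $1/(k_{\rm F}r)$. Two devices are taken from earlier work: controlling errors by the kinetic energy of particles and holes [12], and writing energy denominators as imaginary-time integrals [8]. We combine them with a bound on pair operators at each scale of the relative momentum.

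Section II defines the model and states the central estimate. Section III gives the energy, order parameter, sound velocity, and momentum distribution, and Sec. IV is a summary. The proofs are completed in Appendices A–E. We set $\hbar=1$ and work at zero temperature.

## II. Formulation

### A. Separable interaction

We place two-component fermions of mass $m$ in a periodic box of volume $\mathcal V=L^3$. The Hamiltonian is $H=H_0+V$, with

$$
H_0=\sum_{\mathbf p,\sigma}\frac{p^2}{2m}c^\dagger_{\mathbf p\sigma}c_{\mathbf p\sigma},\qquad
V=-\frac{G}{\mathcal V}\sum_{\mathbf P}B^\dagger_{\mathbf P}B_{\mathbf P},
\tag{1}
$$

$$
B_{\mathbf P}=\sum_{\mathbf p+\mathbf q=\mathbf P}f\Big(\frac{\mathbf p-\mathbf q}{2}\Big)c_{\mathbf q\downarrow}c_{\mathbf p\uparrow},\qquad
f(\mathbf k)=\frac1{\sqrt{k^2+\Lambda^2}}.
\tag{2}
$$

For $r>0$ and $r/a<1/2$, the parameters are

$$
G=\frac{8\pi}{mr},\qquad \Lambda=\frac1r\Big[1+\sqrt{1-\frac{2r}{a}}\Big].
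\tag{3}
$$

This is the interaction of Ref. [7], where it is written with $\gamma_k=\Lambda f(k)$ and $g=-G/\Lambda^2$. Its phase shift obeys $k\cot\delta_s=-1/a+rk^2/2$ at every $k$.

We fix $a$ and $r$ and define $\epsilon=1/(k_{\rm F}r)$. The limit $L\to\infty$ is taken before $\epsilon\to0$, and every estimate holds for both the upper and the lower limit in $L$. We write $X\lesssim Y$ if $X\le C|\ln\epsilon|^CY$ for small $\epsilon$ and large $L$, with $C$ depending only on $r/a$. The notation $X=\tilde O(Y)$ means $|X|\lesssim Y$.

### B. Expansion around the Fermi sea

In this subsection we use units $m=k_{\rm F}=1$. Then $G=8\pi\epsilon$, and $\Lambda$ is of order $\epsilon$. The Fermi sea fills all states with $p\le1$. We denote its particle number by $N_0$ and its mean energy by $\mathcal E_{\rm HF}$. Its self-energy and chemical potential are

$$
\Sigma_0(p)=-G\int_{q\le1}\frac{d^3q}{(2\pi)^3}f^2\Big(\frac{\mathbf p-\mathbf q}2\Big),\qquad \mu_0=\frac12+\Sigma_0(1).
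\tag{4}
$$

Let $\alpha_{\mathbf p\sigma}=c_{\mathbf p\sigma}$ for $p>1$ and $\alpha_{\mathbf p\sigma}=c^\dagger_{\mathbf p\sigma}$ for $p\le1$. These operators annihilate particles and holes. We split the pair operator as

$$
B_{\mathbf P}=A_{\mathbf P}+D_{\mathbf P}+Z^\dagger_{\mathbf P},
\tag{5}
$$

where the three terms have two, one, and no momenta outside the Fermi sphere. Thus $A_{\mathbf P}$ annihilates two particles and $Z_{\mathbf P}$ annihilates two holes. We also introduce

$$
\xi_p=\frac{p^2-1}2,\qquad
K[\omega]=\sum_{\mathbf p,\sigma}\omega_p\alpha^\dagger_{\mathbf p\sigma}\alpha_{\mathbf p\sigma},\qquad
R=\frac1{\mathcal V}\sum_{\mathbf P}Z_{\mathbf P}A_{\mathbf P}.
\tag{6}
$$

With $N$ the number operator, the remainder $W$ is defined by

$$
H-\mu_0N=\mathcal E_{\rm HF}-\mu_0N_0+K[|\xi|]-G(R+R^\dagger)+W.
\tag{7}
$$

Let $\omega_p$ be piecewise continuous with $|\xi_p|/2\le\omega_p\le3|\xi_p|/2$. In Appendices B and C we prove, uniformly in $\omega$, that

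$$
\frac1{\mathcal V}\min{\rm spec}\,\big\{K[\omega]-G(R+R^\dagger)+W\big\}=-G^2I[\omega]+\tilde O(\epsilon^{7/3}).
\tag{8}
$$

This holds on the whole Fock space and also in the sector $N_\uparrow=N_\downarrow=N_0/2$. Here

$$
I[\omega]=\int\frac{d^3P\,d^3k\,d^3k'}{(2\pi)^9}\,\frac{f^2(k)f^2(k')}{\omega_{\rm tot}},
\tag{9}
$$

where the holes satisfy $|\mathbf P/2\pm\mathbf k|\le1$, the particles satisfy $|\mathbf P/2\pm\mathbf k'|>1$, and $\omega_{\rm tot}$ is the sum of $\omega$ over these four momenta.

### C. Thermodynamic quantities

We denote by $\mathcal E$ the lowest eigenvalue of $H$ at $N_\uparrow=N_\downarrow=N_0/2$. To allow for phase separation, we also use the pressure and its Legendre transform,

$$
\mathcal P(\mu)=-\lim_{L\to\infty}\frac{\min{\rm spec}\,(H-\mu N)}{\mathcal V},\qquad
E(\rho)=\sup_\mu\,[\mu\rho-\mathcal P(\mu)].
\tag{10}
$$

The finite-volume pressures are convex, and Eq. (11) below bounds them locally in $\mu$, uniformly in $L$. The limit therefore exists along subsequences, and our results hold for each of them. The energy density $E(\rho)$ is convex. The sound velocity is defined by $mc_s^2=\rho E''(\rho)$, where $\rho=k_{\rm F}^3/(3\pi^2)$.

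## III. Results

### A. Ground-state energy

Our first result holds at every density. There is a numerical constant $C_0$ such that, for all $b>0$ and $L\ge1/\Lambda$ (see Appendix A),

$$
H\ge(1-b)H_0-\frac{C_0}{mr^2}\Big(\frac1b+\Lambda r\Big)N.
\tag{11}
$$

This operator inequality covers clustered, nonuniform, and spin-imbalanced states. The energy per particle is bounded from below, and it grows without bound under compression.

Our main result is the high-density expansion

$$
\boxed{\ \frac{\mathcal E}{N_0}=\frac{3k_{\rm F}^2}{10m}-\frac{6k_{\rm F}}{\pi mr}+\frac{8\Lambda r-c_0+\tilde O\big((k_{\rm F}r)^{-1/3}\big)}{mr^2}\ }
\tag{12}
$$

with

$$
c_0=\frac{16}3-\frac{32}{\pi^2}\ln2\,(2-\ln2)=2.3963\ldots
\tag{13}
$$

To derive it, we return to units $m=k_{\rm F}=1$. The overlap volume of two Fermi spheres gives

$$
\begin{aligned}
\frac{\mathcal E_{\rm HF}}{N_0}&=\frac3{10}-\frac{16\epsilon}{\pi}\int_0^1dk\,\frac{k^2}{k^2+\Lambda^2}\Big(1-\frac{3k}2+\frac{k^3}2\Big)\\
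&=\frac3{10}-\frac{6\epsilon}\pi+8\epsilon\Lambda+\tilde O(\epsilon^3).
\end{aligned}
\tag{14}
$$

This is the familiar integral for the exchange energy of a screened electron gas. By Eqs. (7) and (8), the exact energy per particle is lower by $3\pi^2G^2I[|\xi|]+\tilde O(\epsilon^{7/3})$. Appendix D gives

$$
I[|\xi|]=\frac1{3\pi^6}\Big(\frac{\pi^2}{12}+\frac{\ln^22}{2}-\ln2\Big)+O(\epsilon^{1/2}),
\tag{15}
$$

and Eq. (12) follows.

The same expansion holds for $E(\rho)/\rho$. For the lower bound, choose $\mu=\mu_0$ in Eq. (10) and apply Eq. (8) on the whole Fock space. For the upper bound, use the canonical ground state as a trial state at each $\mu$.

In particular, at $1/a=0$ the ratio to the ideal-gas energy density $E_{\rm FG}$ is

$$
\frac E{E_{\rm FG}}=1-\frac{20}{\pi k_{\rm F}r}+\frac{10(16-c_0)}{3(k_{\rm F}r)^2}+\tilde O\big((k_{\rm F}r)^{-7/3}\big).
\tag{16}
$$

The leading term proves the ideal-gas limit proposed in Ref. [7]. The next has the form anticipated in Ref. [3]. The term containing $c_0$ lies beyond HFB theory, whose energy differs from Eq. (14) only by an exponentially small amount (see Appendix E).

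### B. Superfluid order parameter

The suppression of pairing found numerically in Ref. [7] has an explicit asymptotic form. Let $E_{\rm F}=k_{\rm F}^2/(2m)$. Appendix E shows that every uniform, isotropic HFB solution with a nonzero gap satisfies

$$
\frac{|\Delta(k_{\rm F})|}{E_{\rm F}}=8e^2\Big(\frac\Lambda{k_{\rm F}}\Big)^2e^{-\pi k_{\rm F}r/4}\,[1+\tilde O(\epsilon)].
\tag{17}
$$

The exponent agrees with the phase-shift formula $(8/e^2)\exp[-(\pi/2)\cot\delta_s(k_{\rm F})]$ of Ref. [13]. The prefactor differs by $e^4(\Lambda/k_{\rm F})^2$, which tends to zero. The reason is that the self-energy changes the Fermi velocity by a relative amount of order $\epsilon|\ln\epsilon|$, and this change is multiplied by $1/\epsilon$ in the exponent.

Equation (17) is a statement about HFB theory, and induced interactions may alter its prefactor. For the exact ground state we obtain a weaker bound. Define

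$$
\Delta_{\rm ex}^2=G^2f^2(k_{\rm F})\limsup_{L\to\infty}\frac{\langle B_{\mathbf 0}^\dagger B_{\mathbf 0}\rangle}{\mathcal V^2},
\tag{18}
$$

which reduces to $|\Delta(k_{\rm F})|^2$ in an HFB state. We have $B_{\mathbf 0}=A_{\mathbf 0}+Z^\dagger_{\mathbf 0}$ and $[Z_{\mathbf 0},Z^\dagger_{\mathbf 0}]=O(\mathcal V)$. Equations (B3) and (C1) then give $\Delta_{\rm ex}/E_{\rm F}\lesssim(k_{\rm F}r)^{-2}$.

### C. Sound velocity

The remainder in Eq. (12) cannot be differentiated pointwise, so we average over a narrow range of densities. Fix a smooth, even function $h\ge0$ supported in $[-1,1]$ with unit integral. For $0<\eta\le1/2$ and $v_{\rm F}=k_{\rm F}/m$, define

$$
\overline{(c_s/v_{\rm F})^2}=\int du\,h(u)\,(c_s/v_{\rm F})^2\Big|_{\rho(1+\eta u)},
\tag{19}
$$

where $E''$ is understood as a measure. We differentiate the explicit terms of Eq. (12) and integrate the remainder by parts twice. This yields

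$$
\overline{(c_s/v_{\rm F})^2}=\frac13-\frac8{3\pi k_{\rm F}r}+O(\epsilon\eta^2)+\tilde O(\epsilon^{7/3}/\eta^2),
\tag{20}
$$

with constants that also depend on $h$. For $\eta=\epsilon^{1/3}$ the error is $\tilde O(\epsilon^{5/3})$. The averaged sound velocity thus approaches $v_{\rm F}/\sqrt3$ from below, with a leading correction independent of $a$.

In a coexistence region $E(\rho)$ is affine, and the average (19) vanishes. By Eq. (20), any such region at high density has relative width at most $\tilde O((k_{\rm F}r)^{-7/6})$.

These results also address the disagreement between Refs. [4] and [7]. Small differences in the phase shift and higher partial waves were both suggested in Ref. [7] as possible causes. At $1/a=0$, the Pöschl-Teller potential $v(x)=-8/[mr^2\cosh^2(2x/r)]$ has exactly the same $s$-wave phase shift as Eq. (1) [4]. Since $\int d^3x\,v=-\pi^3r/(3m)$, the Fermi sea gives for that potential

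$$
\frac{E}{E_{\rm FG}}\le1-\frac{5\pi}{54}k_{\rm F}r.
\tag{21}
$$

The curvature of this trial energy density changes sign at $k_{\rm F}r=6/\pi\simeq1.91$, the threshold of Ref. [4]. Comparing with Eq. (11), one of the two Hamiltonians collapses and the other does not. Even the complete $s$-wave phase shift therefore does not determine stability.

### D. High-momentum tail

The freedom to vary $\omega$ in Eq. (8) gives the spin-averaged occupation $n_{\mathbf p}$ of any exact ground state. We again set $m=k_{\rm F}=1$. Let $\phi_p$ be a fixed piecewise continuous function that vanishes for $p\le1$ and obeys $|\phi_p|\le|\xi_p|$.

We use the ground state of $H$ as a trial state in Eq. (8) with $\omega=|\xi|+\tau\phi$ and $|\tau|\le1/2$. This gives

$$
\frac{\tau\langle K[\phi]\rangle}{\mathcal V}\ge G^2\big(I[|\xi|]-I[|\xi|+\tau\phi]\big)+\tilde O(\epsilon^{7/3}).
\tag{22}
$$

The right side can be expanded to first order in $\tau$ with error $O(\epsilon^2\tau^2)$. We choose $\tau=\pm\epsilon^{1/6}$ and set $\Lambda=0$ in the integral as in Appendix D. The result is

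$$
\frac1{\mathcal V}\sum_{\mathbf p}\phi_pn_{\mathbf p}=\epsilon^2\int\frac{d^3p}{(2\pi)^3}\phi_pF(p)+\tilde O(\epsilon^{13/6}),
\tag{23}
$$

$$
F(p)=64\pi^2\int_{q,q'\le1}\frac{d^3q\,d^3q'}{(2\pi)^6}\,\frac{\Theta(|\mathbf q+\mathbf q'-\mathbf p|-1)}{k^2k'^2(k'^2-k^2)^2}.
\tag{24}
$$

Here $\Theta$ is the step function, $\mathbf k=(\mathbf q-\mathbf q')/2$, and $\mathbf k'=\mathbf p-(\mathbf q+\mathbf q')/2$.

Thus $(k_{\rm F}r)^2n_{\mathbf p}$ converges to $F$ after averaging over any fixed shell outside the Fermi surface. At large $p$ we have $k'\simeq p$, and the remaining integral of $1/k^2$ equals $1/(4\pi^4)$. Restoring units,

$$
F\simeq\frac{16}{\pi^2}\Big(\frac{k_{\rm F}}p\Big)^6\qquad(p\gg k_{\rm F}).
\tag{25}
$$

The fraction of particles above $k_{\rm F}$ was used in Ref. [7] as an analogue of the nuclear contact. In HFB theory it is exponentially small in $k_{\rm F}r$. Equation (23) shows that its exact value is at least a positive constant times $(k_{\rm F}r)^{-2}$.

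## IV. Summary

We have proved that the Fermi gas with a separable, pure effective-range attraction cannot collapse to infinite density. We have also determined its energy per particle up to an error that vanishes at high density. The correlation energy tends to $-c_0/(mr^2)$ per particle, and the averaged squared sound velocity is $(v_{\rm F}^2/3)[1-8/(\pi k_{\rm F}r)+\cdots]$. The same correlations produce a power-law occupation above the Fermi surface that HFB theory does not capture.

Apart from Eq. (11), the results are asymptotic. They do not locate the extrema of the sound velocity at $k_{\rm F}r\sim1$ or exclude a first-order transition there. A pointwise version of Eq. (20) and the exact counterpart of Eq. (17) also remain open.

## Appendix A: Pair operators and stability

The symbols $C$ and $c$ denote positive constants that may change from line to line. In this appendix they are numerical.

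Fix a smooth, radial, nonincreasing function $\chi$ with $\chi=1$ for $k\le1/2$ and $\chi=0$ for $k\ge1$. We write $f=\sum_\ell f_\ell$ over $\ell=\Lambda,2\Lambda,4\Lambda,\dots$, where $f_\Lambda=f\chi(k/\Lambda)$ and otherwise $f_\ell=f[\chi(k/\ell)-\chi(2k/\ell)]$. A subscript $\ell$ on a pair operator means that $f$ is replaced by $f_\ell$.

The function $f_\ell$ vanishes for $k\ge\ell$. If $\ell>\Lambda$, it also vanishes for $k\le\ell/4$. The derivatives of $\ell f_\ell(\ell\mathbf k)$ are bounded uniformly in $\ell$, so

$$
f_\ell(\mathbf k)=\int d^3z\,\varphi_\ell(\mathbf z)e^{i\mathbf k\cdot\mathbf z},\qquad \int d^3z\,|\varphi_\ell|\le\frac C\ell.
\tag{A1}
$$

Let $y_{\mathbf q}=w_{\mathbf q}c_{\mathbf q\sigma}$ for all $\mathbf q$, or $y_{\mathbf q}=w_{\mathbf q}c^\dagger_{\mathbf q\sigma}$ for all $\mathbf q$. Define

$$
[w]_\ell=\sup_{\mathbf Q}\frac1{\mathcal V}\sum_{|\mathbf q-\mathbf Q|\le2\ell}|w_{\mathbf q}|^2.
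$$

For arbitrary Fock-space vectors $\Phi_{\mathbf p}$ and $\zeta_{\mathbf P}$, we claim that

$$
\frac1{\mathcal V}\sum_{\mathbf P}\Big\|\sum_{\mathbf p}f_\ell(\mathbf p-\mathbf P/2)\,y_{\mathbf P-\mathbf p}\Phi_{\mathbf p}\Big\|^2\le\frac{C[w]_\ell}{\ell^2}\sum_{\mathbf p}\|\Phi_{\mathbf p}\|^2,
\tag{A2}
$$

$$
\frac1{\mathcal V}\sum_{\mathbf p}\Big\|\sum_{\mathbf P}f_\ell(\mathbf p-\mathbf P/2)\,y_{\mathbf P-\mathbf p}\zeta_{\mathbf P}\Big\|^2\le\frac{C[w]_\ell}{\ell^2}\sum_{\mathbf P}\|\zeta_{\mathbf P}\|^2.
\tag{A3}
$$

To prove Eq. (A2), tile momentum space with cubes of side $\ell$. If $\mathbf P/2$ lies in a given cube, both $\mathbf p$ and $\mathbf q=\mathbf P-\mathbf p$ lie in the concentric ball of radius $2\ell$. We restrict them to this ball and then extend the sum to all $\mathbf P$.

Next insert Eq. (A1) and use the triangle inequality, at the cost of a factor $C/\ell^2$. The phases $e^{i(\mathbf p-\mathbf q)\cdot\mathbf z/2}$ are absorbed into $\Phi$ and $w$. By Parseval's identity, what remains is $\int d^3x\,\|y(\mathbf x)\Phi(\mathbf x)\|^2$. Here $y(\mathbf x)=\mathcal V^{-1/2}\sum e^{i\mathbf q\cdot\mathbf x}y_{\mathbf q}$ is summed over the ball, and $\Phi(\mathbf x)$ is defined in the same way.

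The anticommutation relations give $\|y(\mathbf x)\|^2\le[w]_\ell$. The balls have bounded overlap, so summing over the cubes proves Eq. (A2). Equation (A3) is the adjoint of Eq. (A2) with $y$ replaced by $y^\dagger$.

For a normalized state $\psi$ and a family of operators $X_{\mathbf P}$, put $\|X\|_\psi^2=\mathcal V^{-2}\sum_{\mathbf P}\|X_{\mathbf P}\psi\|^2$. For $X_{\mathbf P}=\sum_{\mathbf p+\mathbf q=\mathbf P}f_\ell\,y_{\mathbf q}x_{\mathbf p}$, Eq. (A2) reads

$$
\|X\|_\psi^2\le\frac{C[w]_\ell}{\ell^2}\,\frac1{\mathcal V}\sum_{\mathbf p}\|x_{\mathbf p}\psi\|^2.
\tag{A4}
$$

Either member of an opposite-spin pair can play the role of $x$. If $|w|\le1$ and $L\ge1/\Lambda$, then $[w]_\ell\le C\ell^3$.

It follows that $\mathcal V\|B_\ell\|_\psi^2\le C\ell\langle N\rangle$. For $\ell>\Lambda$, at least one member of the pair has momentum at least $\ell/4$. We split the sum into $p\ge\ell/4$ and $p<\ell/4\le q$, and take the fast member as $x$. This gives $\mathcal V\|B_\ell\|_\psi^2\le Cm\langle H_0\rangle/\ell$.

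For any $M\ge\Lambda$, we use the first bound when $\ell\le M$ and the second when $\ell>M$. Both sums of norms are geometric, so

$$
-\langle V\rangle=G\mathcal V\|B\|_\psi^2\le CG\Big[M\langle N\rangle+\frac mM\langle H_0\rangle\Big].
\tag{A5}
$$

The choice $M=\Lambda+CGm/b$ proves Eq. (11).

## Appendix B: Estimate of the remainder

From here on $m=k_{\rm F}=1$. For any normalized state of finite kinetic energy, define

$$
\kappa^2=\epsilon^2+\frac{\langle K[|\xi|]\rangle}{\mathcal V},\qquad \nu=\frac{\langle K[1]\rangle}{\mathcal V}.
$$

Thus $\nu$ is the density of particles and holes. Splitting the momenta at $|\xi_p|=\min(\kappa,1)$ and using the Pauli principle in the inner region gives

$$
\nu\le C(\kappa+\kappa^2).
\tag{B1}
$$

Let $\delta_j=2^j\epsilon$ for $0\le j\le J$, where $1\le\delta_J<2$. We use the shells $S_0=\{|\xi|\le\epsilon\}$ and $S_j=\{\delta_j/2<|\xi|\le\delta_j\}$, and call $|\xi|>\delta_J$ the exterior. There are $O(|\ln\epsilon|)$ shells. A ball of radius $2\ell$ meets any sphere in an area of at most $C\ell^2$. Hence, for large $L$,

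$$
\frac{\#S_j}{\mathcal V}\le C\delta_j,\qquad [1_{S_j}]_\ell\le C\ell^2\delta_j,\qquad
\frac1{\mathcal V}\sum_{\mathbf p\in S_j}\langle\alpha^\dagger_{\mathbf p\sigma}\alpha_{\mathbf p\sigma}\rangle\le\frac{C\kappa^2}{\delta_j}.
\tag{B2}
$$

For $j=0$, the last bound follows from the first and $\kappa\ge\epsilon$. The pair estimates below remain valid if each fermion operator is multiplied by a function of its momentum of modulus at most one.

**Two particles or two holes.** We have

$$
\|A\|_\psi+\|Z\|_\psi\lesssim\kappa.
\tag{B3}
$$

For $\ell\le16$, consider momenta in $S_i$ and $S_j$ with $i\le j$. Taking the member in $S_i$ as $y$, Eq. (A4) bounds the squared norm by $C\kappa^2\delta_i/\delta_j$. If one member is in the exterior, we take it as $x$ and obtain $C\ell\kappa^2$. There are $O(|\ln\epsilon|^3)$ such pieces.

For $\ell>16$, only $A$ contributes, and one member has $|\xi|\ge c\ell^2$. Therefore $\|A_\ell\|^2_\psi\le C\kappa^2/\ell$. Summing the norms proves Eq. (B3).

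**Other pairs.** Put $d_\ell=\min(\ell^{1/2},\ell^{-1})$. Equation (A4) also gives

$$
\|D_\ell\|_\psi\le Cd_\ell\sqrt\nu,\qquad \|1_{P\le2}D^\dagger\|_\psi\le C\sqrt\nu,\qquad \|Z^\dagger\|_\psi\le C.
\tag{B4}
$$

In the first bound, $y$ is the member inside the Fermi sphere, for which $[w]_\ell\le C\min(\ell^3,1)$. In the second, $x$ is the hole annihilator. Only $\ell\le8$ contributes to the last two. In particular,

$$
|\langle R\rangle|/\mathcal V\le\|Z^\dagger\|_\psi\|A\|_\psi\lesssim\kappa.
\tag{B5}
$$

**Terms of $W$.** Normal ordering with respect to the Fermi sea gives

$$
W=W_1-\frac G{\mathcal V}\sum_{\mathbf P}\Big[A^\dagger A+Z^\dagger Z+(A^\dagger D+DZ+{\rm H.c.})+{:}D^\dagger D{:}\Big],
\tag{B6}
$$

where all pair operators carry the index $\mathbf P$. The one-body term is $W_1=\sum[\Sigma_L(\mathbf p)-\Sigma_0(1)]\,{:}c^\dagger_{\mathbf p\sigma}c_{\mathbf p\sigma}{:}$, with $\Sigma_L$ the finite-volume version of $\Sigma_0$.

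Since $|\nabla f^2|\le C(k+\Lambda)^{-3}$, we have $|\Sigma_0'|\lesssim\epsilon$. It follows that $|\Sigma_0(p)-\Sigma_0(1)|\lesssim\epsilon|\xi_p|$. For large $L$ we also have $|\Sigma_L-\Sigma_0|\le\epsilon^2$ uniformly. Hence $|\langle W_1\rangle|/\mathcal V\lesssim\epsilon\kappa^2$.

Recall that $Z_{\mathbf P}=0$ for $P>2$. By the Schwarz inequality and Eqs. (B3) and (B4), all terms in the bracket except the last contribute $\tilde O(\epsilon\kappa^2+\epsilon\kappa\sqrt\nu)$ per volume.

For the last term, put $X_{\ell\ell'}=\mathcal V^{-2}|\sum_{\mathbf P}\langle{:}D^\dagger_{\ell,\mathbf P}D_{\ell',\mathbf P}{:}\rangle|$. We bound it in two ways.

First, undoing the normal ordering produces a one-body operator on the particles. Its coefficient is $\mathcal V^{-1}\sum_{q\le1}f_\ell f_{\ell'}\le Cd_\ell d_{\ell'}$. Together with Eq. (B4), this gives

$$
X_{\ell\ell'}\le Cd_\ell d_{\ell'}\nu.
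\tag{B7}
$$

Second, insert Eq. (A1) for both form factors, at the cost of $C/(\ell\ell')$. Parseval's identity leaves terms of the form

$$
\frac1{\mathcal V}\int d^3x\,\big\langle\alpha_{\rm h}(\mathbf x)\alpha_{\rm p}(\mathbf x)\psi,\ \alpha'_{\rm h}(\mathbf x)\alpha'_{\rm p}(\mathbf x)\psi\big\rangle,
$$

where the fields annihilate holes (h) or particles (p) and contain momentum-dependent phases. A field restricted to $S_i$ has squared operator norm at most $C\delta_i$. The shell argument used for Eq. (B3) then gives $\mathcal V^{-1}\int d^3x\,\|\alpha_{\rm h}\alpha_{\rm p}\psi\|^2\lesssim\kappa^2$. Therefore

$$
X_{\ell\ell'}\lesssim\frac{\kappa^2}{\ell\ell'}.
\tag{B8}
$$

We multiply Eq. (B7) raised to the power $2/3$ by Eq. (B8) raised to the power $1/3$. Since

$$
\sum_\ell d_\ell^{2/3}\ell^{-1/3}=\sum_\ell\min(1,\ell^{-1})\lesssim1,
$$

we find $\sum_{\ell,\ell'}X_{\ell\ell'}\lesssim(\nu\kappa)^{2/3}$. With Eq. (B1), every state thus satisfies

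$$
|\langle W\rangle|/\mathcal V\lesssim\epsilon\,(\kappa^{4/3}+\kappa^2).
\tag{B9}
$$

## Appendix C: Correlation energy

Let $\mathcal K_t=K[\omega]-t(R+R^\dagger)$ for $0\le t\le G$, and let $\Omega(t)$ be its lowest eigenvalue. The operators conserve $N_\uparrow$ and $N_\downarrow$, so the argument applies to both settings of Eq. (8).

Both $\mathcal K_t$ and $\mathcal K_G+W$ have zero expectation in the Fermi sea. By Eqs. (B5) and (B9), their ground states obey $\kappa^2\lesssim\epsilon^2+\epsilon\kappa+\epsilon\kappa^2$. For small $\epsilon$, this implies

$$
\kappa\lesssim\epsilon,\qquad\nu\lesssim\epsilon.
\tag{C1}
$$

Use the ground state of $\mathcal K_G$ as a trial state for $\mathcal K_G+W$, and conversely. By Eq. (B9), the two lowest eigenvalues differ by $\mathcal V\,\tilde O(\epsilon^{7/3})$. It remains to compute $\Omega(G)$.

We temporarily impose an upper cutoff on the single-particle momenta, so that all operators are finite matrices. The estimates are uniform in this cutoff. States with bounded momenta form a core of the quadratic form, so the cutoff can be removed at fixed $L$.

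Let $R(s)$ be $R$ with each $\alpha_{\mathbf p\sigma}$ multiplied by $e^{-s\omega_p}$. Then $[K[\omega],R(s)]=\partial_sR(s)$ and $[R,R(s)]=0$. In a ground state of $\mathcal K_t$ we have $\langle[\mathcal K_t,R(s)]\rangle=0$. Integrating up to $s_*=\epsilon^{-1/2}$ gives the exact identity

$$
\langle R\rangle=\langle R(s_*)\rangle+t\int_0^{s_*}ds\,\langle[R(s),R^\dagger]\rangle.
\tag{C2}
$$

**Boundary term.** Take $w=e^{-s\omega_p}1_{p\le1}$ with $1\le s\le1/\epsilon$. Summing Eq. (B2) over the shells gives $[w]_\ell\le C\ell^2/s$ and $\mathcal V^{-1}\sum w^2\le C/s$. By Eq. (A4),

$$
\|Z^\dagger(s)\|_\psi\lesssim\frac1s,\qquad \frac{|\langle R(s_*)\rangle|}{\mathcal V}\lesssim\frac\epsilon{s_*}.
\tag{C3}
$$

**Commutator.** The four annihilators in $R$ belong to distinct species: a hole and a particle of each spin. Wick's theorem writes $[R(s),R^\dagger]$ as a sum over the nonempty sets of contracted species. The fully contracted term is $\mathcal V\,\Gamma(s)$. As $L\to\infty$, $\Gamma(s)$ tends to the integral (9) with $1/\omega_{\rm tot}$ replaced by $e^{-s\omega_{\rm tot}}$. We claim that

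$$
\big|\mathcal V^{-1}\langle[R(s),R^\dagger]\rangle-\Gamma(s)\big|\lesssim(1+s^{-1/2})(\kappa^2+\nu).
\tag{C4}
$$

Consider a term with $i$ contracted holes and $j$ contracted particles. We share the damping of each contracted line equally between the two factors. The Schwarz inequality then reduces the problem to bounding

$$
Y_{ij}=\frac1{\mathcal V}\sum_{\rm fixed}\Big\|\frac1{\mathcal V}\sum_{P\le2}Z^{(i)}_{\mathbf P}A^{(j)}_{\mathbf P}\psi\Big\|^2.
$$

A superscript means that this many operators have been deleted and their momenta fixed. The outer sum runs over those momenta. Each fixed momentum carries a factor $e^{-s\omega_p/2}$, and each remaining operator has weight at most one.

For $i=1,2$ and any vectors $\zeta_{\mathbf P}$,

$$
\frac1{\mathcal V}\sum_{\rm fixed}\Big\|\sum_{\mathbf P}Z^{(i)}_{\mathbf P}\zeta_{\mathbf P}\Big\|^2\le C\sum_{\mathbf P}\|\zeta_{\mathbf P}\|^2.
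\tag{C5}
$$

Indeed, only $\ell\le4$ occurs, and each $f_\ell$ contributes $C\ell^{1/2}$ to the norm of this map. For $i=1$ this is Eq. (A3). For $i=2$ it follows from $\mathcal V^{-1}\sum f_\ell^2\le C\ell$.

The same bound holds for $A^{(j)}_{\mathbf P}$ with $j=1,2$ and $P\le2$, if $C$ is replaced by $C(1+s^{-1/2})$. For $\ell\ge16$ a fixed particle momentum is at least $\ell/8$, and its damping gives $\sum_\ell\ell^{1/2}e^{-cs\ell^2}\le Cs^{-1/4}$.

The operators $Z^{(i)}$ and $A^{(j)}$ commute up to a sign, so either bound can be applied. The following cases exhaust all partial contractions.

- If $j=0$, Eq. (C5) gives $Y_{i0}\le C\|A\|_\psi^2$.
- If $i=0$, its particle version gives $Y_{0j}\le C(1+s^{-1/2})\|Z\|_\psi^2$.
- If $i=1$ and $j\ge1$, the particle version leaves $\mathcal V^{-2}\sum_{q,q'\le1}f^2\,\langle\alpha^\dagger_{\mathbf q'}\alpha_{\mathbf q'}\rangle\le C\nu$.
- If $i=2$ and $j=1$, Eq. (C5) leaves $\mathcal V^{-2}\sum_{|\mathbf p+\mathbf p'|\le2}f^2\,\langle\alpha^\dagger_{\mathbf p'}\alpha_{\mathbf p'}\rangle\le C\nu$.

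In the last two cases we used that $\mathcal V^{-1}\sum f^2$ over any ball of bounded radius is bounded uniformly in $\Lambda$. Together with Eq. (B3), this proves Eq. (C4).

**Integration over the coupling.** In infinite volume, the first bound of Eq. (C3) holds for all $s\ge1$. Applied to the Fermi sea at time $s/2$, it bounds the hole integral in $\Gamma(s)$ by $\tilde O(s^{-2})$ for $s\ge2$. The particle integral is then bounded uniformly in $\mathbf P$. Hence $\int_{s_*}^\infty\Gamma\,ds\lesssim1/s_*$, while $\int_0^\infty\Gamma\,ds=I[\omega]$.

Equations (C1)–(C4) now give

$$
\frac{\langle R\rangle}{\mathcal V}=tI[\omega]+\tilde O\Big(\frac{\epsilon}{s_*}+\epsilon^2s_*\Big)=tI[\omega]+\tilde O(\epsilon^{3/2}).
\tag{C6}
$$

The function $\Omega$ is concave with $\Omega(0)=0$, and $\Omega'(t)=-\langle R+R^\dagger\rangle$ for almost every $t$. Integration yields $\Omega(G)/\mathcal V=-G^2I[\omega]+\tilde O(\epsilon^{5/2})$. This proves Eq. (8).

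## Appendix D: Closed form of the second-order integral

For $\omega=|\xi|$ we have $\omega_{\rm tot}=k'^2-k^2$. We introduce $\theta,x,y>0$ through

$$
P=2\tanh\theta,\qquad k=\frac{e^{-x}}{\cosh\theta},\qquad k'=\frac{e^y}{\cosh\theta}.
$$

The fractions of the directions of $\mathbf k$ and $\mathbf k'$ allowed by the Pauli principle are $u_\theta(x)$ and $u_\theta(y)$, where $u_\theta(x)=\min(1,\sinh x/\sinh\theta)$. At $\Lambda=0$, Eq. (9) becomes

$$
\pi^6I=\int_0^\infty d\theta\,\frac{\tanh^2\theta}{\cosh^2\theta}\int_0^\infty\!\!\int_0^\infty dx\,dy\,\frac{u_\theta(x)u_\theta(y)}{2\sinh(x+y)}.
\tag{D1}
$$

Since $k'>k$, restoring $\Lambda$ changes the integrand by a relative amount of at most $2\Lambda^2/(k^2+\Lambda^2)\le2(\Lambda/k)^{1/2}$. The integral remains finite with the extra factor $k^{-1/2}=e^{x/2}\cosh^{1/2}\theta$. The error is therefore $O(\epsilon^{1/2})$. This bound also covers Eq. (23), whose integrand is dominated by that of $I$.

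By symmetry we take $x<y$ and double the result. The ranges $\theta<x$, $x<\theta<y$, and $\theta>y$ give, respectively,

$$
\frac{\tanh^3x}3,\qquad \frac{\sinh x}3\Big(\frac1{\cosh^3x}-\frac1{\cosh^3y}\Big),\qquad \frac{\sinh x\sinh y}3\,(2-3\tanh y+\tanh^3y).
$$

Adding them, we obtain

$$
3\pi^6I=\int_{0<x<y}\frac{dx\,dy}{\sinh(x+y)}\Big[\tanh x-\frac{e^{-2y}\sinh x}{\cosh y}\Big].
\tag{D2}
$$

The first term equals $\int_0^\infty dx\,\tanh x\,\ln\coth x=\pi^2/24$. For the second we use

$$
\int_0^y\frac{\sinh x\,dx}{\sinh(x+y)}=y\cosh y-\sinh y\,\ln(2\cosh y).
$$

With $z=e^{-2y}$, that term becomes

$$
\frac12\int_0^1dz\,\frac{z\ln z+(1-z)\ln(1+z)}{1+z}=\frac{\pi^2}{24}+\frac{\ln^22}2-\ln2.
\tag{D3}
$$

The sum of the two terms gives Eq. (15).

## Appendix E: Dense limit of the HFB equations

We write the gap as $\Delta(k)=d\,f(k)$ with $d>0$. The HFB equations [7] are

$$
\frac\pi{2\epsilon}=\int_0^\infty dk\,\frac{k^2f^2(k)}{E_k},\qquad
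n_k=\frac12\Big(1-\frac{\tilde\xi_k}{E_k}\Big),\qquad
\int_0^\infty dk\,k^2n_k=\frac13.
\tag{E1}
$$

Here $E_k=[\tilde\xi_k^2+\Delta^2(k)]^{1/2}$ and $\tilde\xi_k=k^2/2+\Sigma(k)-\mu$. The self-energy $\Sigma\le0$ is given by Eq. (4) with the Fermi step replaced by $n_q$. From $0\le n\le1$ and the number equation, we have $|\Sigma|\le C\epsilon$, $|\Sigma'|\lesssim\epsilon$, and $|\Sigma''|\le CG/\Lambda\le C$.

We first show that $d$ is exponentially small. Since $n_k\ge1/2$ for $k^2\le2\mu$, the number equation gives $\mu<0.8$. Thus $\tilde\xi_k\ge k^2/4$ for $k\ge2$. Using $E_k\ge d\,f(k)$ for $k<2$, we find $\pi/(2\epsilon)\le2+2/d$, so $d\le C\epsilon$.

Since $n_k\le C/k^6$ for $k\ge2$, dominated convergence in the number equation gives $\mu\to1/2$. Consequently $\tilde\xi_k$ has a zero $k_0\to1$, and uniformly in $k$,

$$
\tilde\xi_k=\tfrac12(k^2-k_0^2)\,[1+\tilde O(\epsilon)].
\tag{E2}
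$$

The gap equation now implies $1/\epsilon\le C\ln(1/d)$, that is, $d\le e^{-c/\epsilon}$.

We also have $|n_k-\Theta(k_0-k)|\le\min[1,\Delta^2(k)/\tilde\xi_k^2]$. It follows that

$$
\int d^3k\,(1+k^2)\,|n_k-\Theta(k_0-k)|\le Cd.
\tag{E3}
$$

Therefore $k_0-1$, $\Sigma'-\Sigma_0'$, and the fraction of particles above $k_{\rm F}$ are exponentially small. The pairing energy density is $-d^2/G$, so the HFB energy is exponentially close to Eq. (14).

Up to an exponentially small error, the slope $v=\tilde\xi'_{k_0}$ equals $1+\Sigma_0'(1)$. The divergence theorem turns this derivative into an integral over the Fermi surface:

$$
v=1+\frac{4\epsilon}\pi\int_{-1}^1\frac{z\,dz}{1+2\Lambda^2-z}
=1+\frac{8\epsilon}\pi\Big(\ln\frac1\Lambda-1\Big)+\tilde O(\epsilon^3).
\tag{E4}
$$

Finally, split the gap integral at $|k-k_0|=\epsilon^2$. In the inner region, linearizing $\tilde\xi_k$ and replacing $k^2f^2$ by $1$ and $\Delta(k)$ by $\Delta(1)$ causes a relative error $O(\epsilon^2)$. This region contributes $(2/v)\ln[2v\epsilon^2/\Delta(1)]+O(\epsilon)$. By Eq. (E2), the outer region contributes $2\ln(2/\epsilon^2)+\tilde O(\epsilon)$. Since $v=1+\tilde O(\epsilon)$, their sum is

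$$
\frac\pi{2\epsilon}=\frac2v\ln\frac4{\Delta(1)}+\tilde O(\epsilon).
\tag{E5}
$$

Inserting Eq. (E4) gives $\Delta(1)=4e^2\Lambda^2e^{-\pi/(4\epsilon)}[1+\tilde O(\epsilon)]$, which is Eq. (17).
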